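\documentclass{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{problem}{Problem}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bfa}{\mathbf{a}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\e}{\mathrm{e}}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}
\newcommand{\abs}[1]{\left| #1 \right|}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\rb}[1]{\left( #1 \right)}

\begin{document}

\title{Reciprocals of some very sparse numbers are normal}
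\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every integer $b\ge 2$, we show that
$\xi=\prod_{k\ge 0}(1+b^{-2^{2^k}})^{-2}$ is normal in base $b$, although only
$O((\log N)^2)$ of the first $N$ digits of $1/\xi$ are non-zero.
This solves a problem of Rivoal.
A similar product gives a number $x$ such that every non-constant Laurent
polynomial in $x$ with rational coefficients is normal in base $b$.
\end{abstract}

\maketitle

\section{Introduction}

Knowing the digits of an irrational number usually tells us very little about
the digits of its reciprocal.
We study a family of infinite products that is closed under taking reciprocals
and whose digits can nevertheless be analyzed.
It contains normal numbers whose reciprocals consist almost entirely of zeros,
as well as normal numbers whose reciprocals are again normal.

Throughout, the base $b\ge 2$ is a fixed integer.
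We write $\e(x)=\exp(2\pi i x)$, and $\norm{x}$ is the distance from $x$ to the
nearest integer.
The $p$-adic valuation of a rational number is denoted by $v_p$.
We put $\Delta P(y)=P(y+1)-P(y)$.
Thus, if $P$ is a polynomial of degree at most $d$, then $\Delta^dP$ is a
constant, namely $d!$ times the coefficient of $y^d$.
The notations $f=O(g)$, $f\ll g$ and $g\gg f$ are equivalent.

\subsection{Normal Numbers and Reciprocals}

\begin{definition}
A real number is \emph{simply normal} in base $b$ if each digit has frequency
$1/b$ in its base $b$ expansion.
It is \emph{normal} in base $b$ if, for every $k\ge1$, each block of $k$ digits
has frequency $b^{-k}$.
\end{definition}

Almost all numbers are normal by a theorem of Borel~\cite{Borel}.
The classical examples given by a formula are concatenations, starting with
Champernowne~\cite{Champernowne}, and series such as
$\sum_{k\ge1}3^{-k}2^{-3^k}$, which were studied by Stoneham~\cite{Stoneham}
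and by Bailey and Crandall~\cite{BaileyCrandall}.
Wall~\cite{Wall} showed that $x$ is normal in base $b$ if and only if
$(b^nx)_{n\ge0}$ is uniformly distributed modulo $1$.
He also showed that normality is preserved by the maps $x\mapsto cx+c'$ with
$c,c'\in\Q$ and $c\ne0$.

For the map $x\mapsto 1/x$ there are two natural requests.
Mend\`es France asked for a number $x$ such that both $x$ and $1/x$ are simply
normal in a given base.
Becher and Madritsch~\cite{BecherMadritsch} answered this with an algorithm
that produces a number $x$ for which $x$ and $1/x$ are even normal in every
base.
The opposite request goes back to Rivoal~\cite{Rivoal} and appears in Bugeaud's
list of open problems~\cite[Problem 10.17]{Bugeaud}.

\begin{problem}
Exhibit an explicit positive real number that is normal (respectively, simply
normal) in base $b$ and whose reciprocal is not.
\end{problem}

The existence of such numbers is known by metric arguments.
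Baker and Banaji~\cite{BakerBanaji} proved Fourier decay for non-linear images
of self-similar measures, and Manai~\cite{ManaiOperations} deduced from their
work that no non-affine $C^2$ map preserves normality.
Manai~\cite{ManaiMixing} also considered random numbers with sparse binary
digits.
Their images under a polynomial of degree $d\ge2$ are almost surely normal as
soon as about $N^{1/d}$ of the first $N$ digits are non-zero, up to logarithmic
factors, and this exponent is sharp.
Analytic maps such as $1/x$ are left open in that model.
These results concern almost all points of a measure and do not decide whether
a given number is normal.
To our knowledge, no closed formula has been known for either of the two
requests.

\subsection{Main Result}

\begin{definition}
A \emph{scale} is a sequence $(n_k)_{k\ge0}$ of powers of $2$ with $n_0\ge2$
and $n_{k+1}\ge n_k^2$.
An \emph{exponent sequence} is a periodic sequence $\bfa=(a_k)_{k\ge0}$ with
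values in $\Z\setminus\{-1\}$.
Its \emph{negative part} is the sequence $(\max(-a_k,0))_{k\ge0}$, and
$r(\bfa)$ denotes the largest value of the negative part.
We associate to a scale and an exponent sequence the \emph{lacunary product}
\begin{align*}
  \xi(\bfa)=\prod_{k\ge0}\rb{1+b^{-n_k}}^{a_k}.
\end{align*}
\end{definition}

\begin{theorem}\label{th:main}
Let $n_k=2^{2^k}$ and let $\bfa^{(1)},\ldots,\bfa^{(g)}$ be exponent sequences
whose negative parts are pairwise distinct and not identically zero.
Then
\begin{align*}
  c_0+c_1\xi(\bfa^{(1)})+\cdots+c_g\xi(\bfa^{(g)})
\end{align*}
is normal in base $b$ for all $c_0,\ldots,c_g\in\Q$ with
$(c_1,\ldots,c_g)\ne(0,\ldots,0)$.
\end{theorem}

The constant exponent sequence $a_k=-2$ solves both versions of Rivoal's
problem.
The digits of the reciprocal are counted in Lemma~\ref{le:sparse}.

\begin{corollary}\label{co:rivoal}
The number
\begin{align*}
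  \xi=\prod_{k\ge0}\rb{1+b^{-2^{2^k}}}^{-2}
\end{align*}
is normal in base $b$.
Only $O((\log N)^2)$ of the first $N$ digits of $1/\xi$ are non-zero, so $1/\xi$
is not simply normal in base $b$.
\end{corollary}

The sequences $(2s(-1)^k)_{k\ge0}$ with $s\in\Z\setminus\{0\}$ have pairwise
distinct, non-zero negative parts.
Hence, we also obtain a closed formula for the request of Mend\`es France.

\begin{corollary}\label{co:laurent}
Let
\begin{align*}
  x=\prod_{k\ge0}\rb{1+b^{-2^{2^k}}}^{2(-1)^k}.
\end{align*}
Then $P(x)$ is normal in base $b$ for every non-constant $P\in\Q[X,X^{-1}]$.
In particular, $x$, $1/x$ and $x+1/x$ are normal in base $b$.
\end{corollary}

On faster scales the reciprocal can be made as sparse as we wish.

\begin{theorem}\label{th:sparse}
If a scale satisfies $n_{k+1}\ge2^{n_k^2}$ for all $k$, then
$\prod_{k\ge0}(1+b^{-n_k})^{-2}$ is normal in base $b$.
Consequently, for every function $f$ with $f(N)\to\infty$ there is a number
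$\alpha>0$ such that $1/\alpha$ is normal in base $b$ and, for all large $N$, at
most $f(N)$ of the first $N$ digits of $\alpha$ are non-zero.
\end{theorem}

The last statement is best possible, as a number with finitely many non-zero
digits is rational.

\begin{remark}
The exponent $-2$ in Corollary~\ref{co:rivoal} cannot be replaced by $-1$.
Indeed, Euler's identity
\begin{align}\label{eq:euler}
  \prod_{i\ge0}\rb{1+w^{2^i}}=\frac1{1-w}
\end{align}
shows that $\prod_k(1+b^{-n_k})^{-1}$ equals $(1-1/b)\sum b^{-n}$.
Here the sum runs over those $n\ge0$ whose binary expansion uses none of the
powers $n_k$.
These $n$ have density zero, so the product is not normal.
\end{remark}

Our numbers depend on $b$ and we prove normality in this base only.
We do not treat the variant of Rivoal's problem that asks for normality in all
bases simultaneously.

\subsection{Outline of the proof}

We deduce Theorem~\ref{th:main} from an estimate for exponential sums.

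\begin{theorem}\label{th:sums}
Let the scale and $\bfa^{(1)},\ldots,\bfa^{(g)}$ be as in
Theorem~\ref{th:main}, and let $c_1,\ldots,c_g$ be non-zero integers.
Then
\begin{align}\label{eq:S0}
  S_0=\sum_{n<N}\e\rb{b^n\sum_{s=1}^gc_s\xi(\bfa^{(s)})}=o(N).
\end{align}
\end{theorem}

\begin{lemma}
Theorem~\ref{th:main} follows from Theorem~\ref{th:sums}.
\end{lemma}
\begin{proof}
We omit the terms with $c_s=0$.
By Wall's theorem on rational affine maps, we may assume that $c_0=0$ and that
the remaining $c_s$ are integers.
Applying \eqref{eq:S0} to all non-zero integer multiples of $(c_1,\ldots,c_g)$
verifies Weyl's criterion.
\end{proof}

The cancellation in \eqref{eq:S0} comes from the repeated factors in the
denominators of the partial products.
If the denominator of a fraction $R$ divides $(b^L-1)^r$, then $b^{yL}R$ is a
polynomial in $y$ modulo $1$.
This observation is classical.
It underlies Mahler's approximations to Champernowne's number~\cite{Mahler} and
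Korobov's work on the digits of fractions~\cite{Korobov}.
The difficulty here is that the denominators are exponentially large in terms
of the length of the sums, so we have to show separately that the polynomials
do not degenerate.

Section~\ref{sec:products} describes a lacunary product on each interval of
$n_j$ consecutive digits.
There it looks like an integer multiple of a partial product, and the relevant
residue of the multiplier is piecewise polynomial in the index of the interval.

Section~\ref{sec:bounds} contains the main ingredient,
Proposition~\ref{pr:lower}.
It states that certain leading coefficients are rarely very close to a fraction
with a small denominator.

Theorem~\ref{th:sums} is proved in Section~\ref{sec:slow}.
If $S_0$ were large, then Weyl's inequality, applied on boundedly many
consecutive scales, would give approximations that contradict
Proposition~\ref{pr:lower}.
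Theorem~\ref{th:sparse} only needs geometric sums and is proved in
Section~\ref{sec:fast}.

Two standard facts on polynomials modulo $1$ are collected in
Section~\ref{sec:aux}.

\section{Lacunary Products}\label{sec:products}

Here the scale is arbitrary.
We fix an exponent sequence $\bfa$ and an integer $E\ge2$ with $\abs{a_k}\le E$
for all $k$, and we write $r=r(\bfa)$.

\begin{definition}
For $j\ge0$ we put
\begin{align*}
  R_j=\prod_{k<j}\rb{1+b^{-n_k}}^{a_k}
  \quad\text{and}\quad
  F_j(w)=\prod_{k\ge j}\rb{1+w^{n_k/n_j}}^{a_k}\in\Z[[w]].
\end{align*}
For $j\ge1$ we put $L_j=2n_{j-1}$, which is a divisor of $n_j$.
\end{definition}

By \eqref{eq:euler} we have $0<R_j\le(4/3)^E$.
Moreover,
\begin{align}\label{eq:F}
  \xi(\bfa)=R_jF_j(b^{-n_j})
  \quad\text{and}\quad
  F_j(w)=(1+w)^{a_j}F_{j+1}\rb{w^{n_{j+1}/n_j}}.
\end{align}
We first look at the denominator of $R_j$.

\begin{lemma}\label{le:denominator}\leavevmode
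\begin{enumerate}[$(i)$]
\item For $j\ge1$ the number $b^{EL_j}(b^{L_j}-1)^rR_j$ is an integer.
If all $a_k$ are negative, this holds without the factor $b^{EL_j}$.
\item Each $b^{n_k}+1$ has an odd prime factor $p_k$.
It satisfies $p_k>2n_k$, $p_k\nmid b$ and, for all $j>k$,
\begin{align*}
  p_k\mid b^{n_j}-1
  \quad\text{and}\quad
  v_{p_k}(R_j)=a_k\,v_{p_k}(b^{2n_k}-1).
\end{align*}
\end{enumerate}
\end{lemma}
\begin{proof}
We have
\begin{align*}
  R_j=b^{-\sum_{k<j}a_kn_k}\prod_{k<j}(b^{n_k}+1)^{a_k}
\end{align*}
and $\sum_{k<j}n_k\le L_j$.
The product $\prod_{k<j}(b^{n_k}+1)$ divides
$b^{L_j}-1=(b-1)\prod_{2^i<L_j}(b^{2^i}+1)$, which gives $(i)$.

As $n_k$ is even, $b^{n_k}+1$ is not divisible by $4$.
It exceeds $2$, so it has an odd prime factor $p_k$.
Since $n_k$ is a power of $2$, the order of $b$ modulo $p_k$ is exactly $2n_k$.
Therefore, $p_k>2n_k$, and $p_k$ divides $b^{n_j}-1$ for $j>k$.
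It divides neither $b^{n_k}-1$ nor $b^{n_l}+1$ for $l\ne k$, which gives the
formula for the valuation.
\end{proof}

\begin{definition}
A power series is an \emph{$E$-product} if it has the form
$\prod_{i\ge0}(1+w^{2^i})^{u_i}$ with integers $u_i$ satisfying
$\abs{u_i}\le E$.
For any $\Phi(w)=\sum_m\phi(m)w^m\in\Z[[w]]$ we write
\begin{align*}
  \sigma(\Phi;m)=\sum_{l\le m}\phi(l),
\end{align*}
which is the coefficient of $w^m$ in $\Phi(w)/(1-w)$.
\end{definition}

All the $F_j$ are $E$-products.
The next lemma describes the digits in the interval $[mn_j,(m+1)n_j)$.

\begin{lemma}\label{le:local}
Let $\Phi$ be an $E$-product and $j,m\ge0$.
There is an integer $I\equiv\sigma(\Phi;m)\pmod{b^{n_j}-1}$ such that
\begin{align*}
  b^{mn_j+\rho}R_j\Phi(b^{-n_j})
  =b^\rho R_jI+O\rb{(m+2)^{2E}b^{\rho-n_j}}
\end{align*}
for $0\le\rho<n_j$.
The implied constant depends only on $E$.
\end{lemma}
\begin{proof}
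By \eqref{eq:euler} we have $\Phi(w)=(1-w)^E\prod_i(1+w^{2^i})^{E+u_i}$.
The coefficients of the last product are non-negative and bounded by those of
$(1-w)^{-2E}$.
Hence, $\abs{\phi(m)}\le2^E(m+1)^{2E}$.
We take $I=\sum_{l\le m}\phi(l)b^{(m-l)n_j}$, which satisfies the congruence.
The remaining terms contribute
\begin{align*}
  \ll b^\rho\sum_{l\ge1}(m+l+1)^{2E}b^{-ln_j}\ll(m+2)^{2E}b^{\rho-n_j}.
\end{align*}
\end{proof}

The partial sums $\sigma(\Phi;m)$ obey a simple recursion.
For $a\in\Z\setminus\{-1\}$ we define
\begin{align*}
  (d(a),\gamma(a))=
  \begin{cases}
    (0,\,2^a)&\text{if }a\ge0,\\
    (-a-1,\,2^{-a-2})&\text{if }a\le-2.
  \end{cases}
\end{align*}
Note that $\gamma(a)$ is a positive integer and that $d(a)$ determines
$\max(-a,0)$.

\begin{lemma}\label{le:recursion}
Let $a\in\Z\setminus\{-1\}$ with $\abs a\le E$.
\begin{enumerate}[$(i)$]
\item The integer $\sigma_a(y):=\sigma((1+w)^a;y)$ is non-zero for all $y\ge0$.
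\item Let $D\ge2$ be even, $\Psi\in\Z[[w]]$ and $\Phi(w)=(1+w)^a\Psi(w^D)$.
For all $m\ge0$ and $\iota\in\{0,1\}$ there is an integer-valued polynomial $P$
of degree at most $d(a)$ such that
\begin{align*}
  \sigma(\Phi;mD+2y+\iota)=P(y)\qquad(E\le y<D/2)
\end{align*}
and
\begin{align*}
  \Delta^{d(a)}P=\pm\gamma(a)\,\sigma(\Psi;m).
\end{align*}
The sign depends only on $a$ and $\iota$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $a\ge0$ the number $\sigma_a(y)$ is positive.
For $a\le-2$ it is an alternating sum of strictly increasing positive terms.
This shows $(i)$.

Let $\psi(u)$ be the coefficients of $\Psi$.
For $0\le2y+\iota<D$ we have
\begin{align}\label{eq:convolution}
  \sigma(\Phi;mD+2y+\iota)
  =\sum_{u\le m}\psi(u)\,\sigma_a\rb{2y+\iota+(m-u)D}.
\end{align}
If $a\ge0$, then $\sigma_a$ equals $2^a$ at all arguments $\ge E$, and $(ii)$
follows.

Now let $a\le-2$ and $d=d(a)\ge1$.
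The function $(1+w)^a/(1-w)$ has a simple pole at $1$, and at $-1$ it has a pole
of order $d+1$ with leading term $\frac12(1+w)^a$.
Its partial fraction expansion gives
\begin{align*}
  \sigma_a(y)=2^a+(-1)^y\pi_a(y)\qquad(y\ge0),
\end{align*}
where $\pi_a$ is a polynomial with leading term $y^d/(2\,d!)$.
Since $D$ is even, each function $y\mapsto\sigma_a(2y+\iota+(m-u)D)$ is given,
for $y\ge0$, by an integer-valued polynomial of degree $d$.
Its $d$-th difference is $(-1)^\iota2^{d-1}=(-1)^\iota\gamma(a)$.
Inserting this into \eqref{eq:convolution} proves $(ii)$.
\end{proof}

Finally, we count the non-zero digits of the reciprocals in
Corollary~\ref{co:rivoal} and Theorem~\ref{th:sparse}.

\begin{lemma}\label{le:sparse}
Let $\alpha=\prod_{l\ge0}(1+b^{-n_l})^2$ and $k\ge1$.
At most $4^{k+1}$ of the first $n_{k+1}-4$ digits of $\alpha$ after the point
are non-zero.
\end{lemma}
\begin{proof}
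The number $\alpha'=\prod_{l\le k}(1+b^{-n_l})^2<2$ is a sum of $4^{k+1}$ powers
of $b$.
As the sum of digits is subadditive, $\alpha'$ has at most $4^{k+1}$ non-zero
digits.
They all occur at positions up to $2\sum_{l\le k}n_l\le4n_k-4\le n_{k+1}-4$.
By \eqref{eq:euler},
\begin{align*}
  0<\alpha-\alpha'\le2\rb{(1-b^{-n_{k+1}})^{-2}-1}
  <8b^{-n_{k+1}}<b^{4-n_{k+1}}.
\end{align*}
Thus, $\alpha$ and $\alpha'$ have the same first $n_{k+1}-4$ digits.
\end{proof}

For $n_k=2^{2^k}$ and $n_k-4<N\le n_{k+1}-4$, the bound is
$4^{k+1}\le4(\log_2(N+4))^2$, as claimed in Corollary~\ref{co:rivoal}.

\section{Bounds on Leading Coefficients}\label{sec:bounds}

We now take $n_k=2^{2^k}$, so that $n_{k+1}/n_k=n_k$.
Let $\bfa$ be an exponent sequence with period $T$ and $r=r(\bfa)\ge2$, and let
$E$ be as before.
For $j\ge1$, $L=L_j$ and $0\le\rho<L$ we define
\begin{align}\label{eq:eta}
  \eta_j(\rho)=b^{\rho+EL}(b^L-1)^{r-1}R_j.
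\end{align}

\begin{proposition}\label{pr:lower}
For every $\kappa\in(0,1]$ there is an $A=A(\kappa,b,E)$ with the following
property.
Let $C\ge1$ and let $j$ be sufficiently large in terms of $C,\kappa,b,E$ and
$T$.
Then all but at most $\kappa L$ integers $0\le\rho<L$ satisfy
\begin{align*}
  \norm{q\,\eta_j(\rho)}>n_j^{-A}\qquad\text{for all integers }1\le q\le C.
\end{align*}
\end{proposition}

The denominator of $\eta_j(\rho)$ alone would only give a lower bound that is
exponentially small in a power of $n_j$.
We will instead approximate $\eta_j(\rho)$ by a fraction whose denominator is
bounded by a power of $n_j$, and then show that this fraction is not an integer.

\subsection{Reduction to the last pole of maximal order}

Let $j\ge T$, and let $h$ be the largest index with $h<j$ and $a_h=-r$.
Thus, $h\ge j-T$.
We define
\begin{align*}
  \Phi_h(w)=\frac{(1-w)^{r-1}}{1+w},\qquad
  \Phi_l(w)=(1+w)^{a_l}\Phi_{l+1}(w^{n_l})\quad(0\le l<h).
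\end{align*}
These series are $E$-products by \eqref{eq:euler}.
The number
\begin{align}\label{eq:Xi}
  \Xi=R_l\Phi_l(b^{-n_l})
\end{align}
is the same for all $0\le l\le h$.

\begin{lemma}\label{le:reduction}
There is a power of two $U$ with $1\le U\le n_j^{2E}$ such that
\begin{align*}
  \eta_j(\rho)\equiv Ub^{\rho+2EL}\,\Xi\pmod1\qquad(0\le\rho<L).
\end{align*}
\end{lemma}
\begin{proof}
Put $L'=2n_h$, which divides $L$.
Then $\Xi=(1-b^{-L'})^{r-1}R_{h+1}$.
We compare it with $\Xi^*=(1-b^{-L})^{r-1}R_j$, for which
$\eta_j(\rho)=b^{\rho+(E+r-1)L}\,\Xi^*$.
By Lemma~\ref{le:denominator}, the sequence $b^n\Xi\bmod1$ has period $L'$ for
$n\ge(E+r-1)L'$.
Likewise, $b^n\Xi^*\bmod1$ has period $L$ for $n\ge(E+r-1)L$.

We have $\Xi^*=\Xi\cdot V(b^{-L'})$, where
\begin{align*}
  V(w)=\prod_{1\le2^i<L/L'}\rb{1+w^{2^i}}^{r-1}
  \prod_{h<l<j}\rb{1+w^{n_l/L'}}^{a_l}.
\end{align*}
Each $n_l/L'$ in the second product is one of the powers $2^i$ in the first, and
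$a_l\ge1-r$ by the choice of $h$.
Hence, $V$ is a polynomial with integer coefficients, and $U=V(1)$ is a power of
two with $U\le(L/L')^{2E}\le n_j^{2E}$.
For sufficiently large $n\equiv\rho\pmod L$, the two periodicities give
\begin{align*}
  \eta_j(\rho)\equiv b^n\Xi^*=V(b^{-L'})\,b^n\Xi
  \equiv Ub^n\Xi\equiv Ub^{\rho+2EL}\,\Xi\pmod1.
\end{align*}
\end{proof}

Accordingly, we let $n=\rho+2EL$ run through the integers of the interval
\begin{align*}
  J=[2EL,(2E+1)L).
\end{align*}

\begin{lemma}\label{le:prime}
Let $0\le i\le h$ and let $p>E$ be a prime.
The proportion of $n\in J$ for which $p$ divides $\sigma(\Phi_i;\floor{n/n_i})$
is at most $4Eh\,(1/n_i+1/p)$.
\end{lemma}
\begin{proof}
We abbreviate $\tau_l(n)=\sigma(\Phi_l;\floor{n/n_l})$.
For $m\ge r-2$ we have $\sigma(\Phi_h;m)=(-1)^m2^{r-2}$.
As $\floor{n/n_h}\ge4E$ and $p$ is odd, $p$ does not divide $\tau_h(n)$ for any
$n\in J$.
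So, if $p\mid\tau_i(n)$, there is an $l$ with $i\le l<h$ such that
\begin{align}\label{eq:jump}
  p\mid\tau_l(n)\quad\text{and}\quad p\nmid\tau_{l+1}(n).
\end{align}

We fix $l$.
Since $n_{l+1}$ divides $L$, the interval $J$ is a union of intervals
$[mn_{l+1},(m+1)n_{l+1})$.
We only need to consider those with $p\nmid\sigma(\Phi_{l+1};m)$.
On such an interval we have $\floor{n/n_l}=mn_l+2y+\iota$ with
$\iota\in\{0,1\}$, and $2y+\iota$ takes each value in $[0,n_l)$ equally often.

The polynomial in Lemma~\ref{le:recursion}$(ii)$ is an integer combination of
the $\binom yu$ with $u\le d(a_l)<p$, and its top coefficient is not divisible
by $p$.
It therefore has at most $E$ roots modulo $p$.
Counting the values $y<E$ trivially, we see that \eqref{eq:jump} holds for at
most $2E+2E(n_l/p+1)$ of the $n_l$ values of $2y+\iota$.
This is a proportion of at most $4E(1/n_i+1/p)$, and it remains to sum over $l$.
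\end{proof}

\subsection{Proof of Proposition~\ref{pr:lower}}

Put $\omega=12E/\kappa$ and $A=4E\omega\log_2b+1$.
Let $i$ be the least index with $n_i\ge\omega2^j$, and recall that
$2^j=\log_2n_j$.
As $j\to\infty$ we have $i\to\infty$ and $i=O(\log j)$, so we may assume that
$T\le i\le h$.

We choose $l$ with $i-T\le l<i$ and $a_l=-r$, and we let $p=p_l$.
Lemma~\ref{le:denominator} gives
\begin{align*}
  p\mid b^{n_i}-1,\qquad v_p(R_i)<0,\qquad
  p>n_{i-T}=n_i^{2^{-T}}\ge2^{j/2^T}.
\end{align*}
In particular, $p>\max(C,E)$ for large $j$.

Let $W=4En_{i-1}+5E\,2^j+1$.
We write $n\in J$ as $n=mn_i+\rho'$ with $0\le\rho'<n_i$, and we call $n$
\emph{exceptional} if
\begin{align*}
  \rho'>n_i-W\qquad\text{or}\qquad p\mid\sigma(\Phi_i;m).
\end{align*}
The first condition holds for a proportion of at most
\begin{align*}
  \frac W{n_i}\le\frac{4E}{n_{i-1}}+\frac{6E}\omega=\frac\kappa2+o(1).
\end{align*}
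The second holds for a proportion $o(1)$ by Lemma~\ref{le:prime}, because $h<j$
while $n_i$ and $p$ are exponentially large in $j$.
So there are at most $\kappa L$ exceptional $n$ once $j$ is large.

Suppose that $n=\rho+2EL$ is not exceptional, and let $1\le q\le C$.
We apply Lemma~\ref{le:reduction}, and then Lemma~\ref{le:local} to
\eqref{eq:Xi} with index $i$.
This gives
\begin{align*}
  q\,\eta_j(\rho)\equiv qUb^{\rho'}R_iI+\theta\pmod1,
\end{align*}
where $I\equiv\sigma(\Phi_i;m)\not\equiv0\pmod p$.
For large $j$ we have $m+2\le n_j$, so that $\theta\ll Cn_j^{4E}b^{-W}$ and
\begin{align*}
  \abs\theta\le n_j^{5E}b^{-W}\le\tfrac12b^{-4En_{i-1}}.
\end{align*}
The rational number $qUb^{\rho'}R_iI$ has negative $p$-adic valuation, so it is
not an integer.
By Lemma~\ref{le:denominator}, its denominator is at most
$b^{2EL_i}=b^{4En_{i-1}}$.
Using $n_{i-1}<\omega2^j$, we conclude that
\begin{align*}
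  \norm{q\,\eta_j(\rho)}\ge\tfrac12b^{-4En_{i-1}}
  >\tfrac12b^{-4E\omega2^j}\ge n_j^{-A}.
\end{align*}
This proves Proposition~\ref{pr:lower}. \qed

\section{Proof of the Main Theorems}\label{sec:proof}

\subsection{\texorpdfstring{The case $n_k=2^{2^k}$}{The doubly exponential case}}
\label{sec:slow}

We prove Theorem~\ref{th:sums} by contradiction.
Suppose that $\abs{S_0}\ge\delta N$ for some $\delta\in(0,1]$ and infinitely
many $N$, and let $N$ tend to infinity through these values.

Let $T$ be a common period of the sequences $\bfa^{(s)}$, and let $E\ge2$ be an
integer bounding all $|a_k^{(s)}|$.
A superscript $(s)$ marks the objects that belong to $\bfa^{(s)}$.
We put
\begin{align*}
  r=\max_sr(\bfa^{(s)})\ge2,\qquad\cS=\{s:r(\bfa^{(s)})=r\}.
\end{align*}
Let $A$ be given by Proposition~\ref{pr:lower} for $\kappa=\delta/(8g)$, and fix
an integer $t\ge T$ with
\begin{align}\label{eq:t}
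  2^{t-T}\ge A+1.
\end{align}
We define $k$ by $n_k\le N<n_{k+1}$ and put $j=k-t$ and $L=L_j=2\sqrt{n_j}$.
Then $N^{2^{-t-1}}<n_j\le N^{1/2}$.
In this subsection, implied constants may depend on $b,\delta,E,t$ and
$c_1,\ldots,c_g$, but not on $N$ or on the residue $\rho$ introduced below.

\subsubsection*{Polynomial phases}
Let $Y=n_j/L-E-1$.
The set of integers
\begin{align*}
  n=mn_j+(E+y)L+\rho\qquad(0\le m<N/n_j,\ \ 0\le y<Y,\ \ 0\le\rho<L)
\end{align*}
differs from $[0,N)$ in $o(N)$ elements.
For these $n$, Lemma~\ref{le:local} and \eqref{eq:F} give
\begin{align*}
  b^n\xi(\bfa^{(s)})=b^{yL}\,b^{\rho+EL}R_j^{(s)}I_s(m)+O(N^{2E}b^{-L}),
\end{align*}
where $I_s(m)\equiv\sigma(F_j^{(s)};m)\pmod{b^L-1}$.
The error term is $o(1)$.

We expand $b^{yL}=\sum_u\binom yu(b^L-1)^u$.
By Lemma~\ref{le:denominator}, the terms with $u\ge r(\bfa^{(s)})$ contribute
integers.
Therefore,
\begin{align*}
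  S_0=\sum_{\rho<L}\ \sum_{m<N/n_j}\ \sum_{y<Y}\e\rb{P_{\rho,m}(y)}+o(N),
\end{align*}
where $P_{\rho,m}$ is a real polynomial of degree at most $r-1$.
As $(b^L-1)\eta_j^{(s)}(\rho)$ is an integer for $s\in\cS$, we have
\begin{align}\label{eq:leading}
  \Delta^{r-1}P_{\rho,m}\equiv
  \sum_{s\in\cS}c_s\,\eta_j^{(s)}(\rho)\,\sigma(F_j^{(s)};m)\pmod1.
\end{align}

For large $N$, the absolute value of the sum over $y$ is at least $3\delta Y/4$
on average over $(\rho,m)$.
Hence, it is at least $\delta Y/4$ for a proportion at least $\delta/2$ of all
pairs.
We call $\rho$ \emph{biased} if this lower bound holds for a proportion at least
$\delta/4$ of all $m$.
Then there are at least $\delta L/4$ biased residues.

\subsubsection*{Passing to larger scales}
We fix a biased $\rho$ and write $\eta_s=\eta_j^{(s)}(\rho)$.
For $j\le l\le k$ we will find a non-empty set $\cS_l\subseteq\cS$, non-zero
integers $q_{l,s}\ll1$ and a number $\varepsilon_l=o(1)$ such that
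\begin{align}\label{eq:induction}
  \Bigl\|\sum_{s\in\cS_l}q_{l,s}\,\eta_s\,\sigma(F_l^{(s)};m)\Bigr\|
  \le\varepsilon_l
\end{align}
holds for $\gg N/n_l$ integers $0\le m<N/n_l$.

For $l=j$ we take $\cS_j=\cS$ and apply Lemma~\ref{le:weyl} together with
\eqref{eq:leading}.
The integer $q\ll1$ provided by that lemma depends on $m$, but by the pigeonhole
principle one value occurs for $\gg N/n_j$ integers $m$.
This gives \eqref{eq:induction} with $q_{j,s}=qc_s$ and $\varepsilon_j\ll1/Y$.

Assume that \eqref{eq:induction} has been established for some $l<k$, and put
\begin{align*}
  d_l=\max_{s\in\cS_l}d(a_l^{(s)}),\qquad
  \cS_{l+1}=\{s\in\cS_l:d(a_l^{(s)})=d_l\}.
\end{align*}
We write $m=m'n_l+2y+\iota$ with $0\le y<n_l/2$ and $\iota\in\{0,1\}$.
Then $0\le m'<N/n_{l+1}$, and there are at most $2N/n_{l+1}$ such $m'$, since
$N\ge n_{l+1}$.
Hence, there are an $\iota$ and $\gg N/n_{l+1}$ values of $m'$ for each of which
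\eqref{eq:induction} holds for $\gg n_l$ integers $E\le y<n_l/2$.

By \eqref{eq:F} and Lemma~\ref{le:recursion}$(ii)$, the sum in
\eqref{eq:induction} is a polynomial in $y$ of degree at most $d_l$ on this
range.
Its $d_l$-th difference equals
\begin{align*}
  \beta(m')=\sum_{s\in\cS_{l+1}}
  \pm\gamma(a_l^{(s)})\,q_{l,s}\,\eta_s\,\sigma(F_{l+1}^{(s)};m'),
\end{align*}
with signs that do not depend on $m'$.
If $d_l=0$, then $\norm{\beta(m')}\le\varepsilon_l$.
If $d_l\ge1$, then Lemma~\ref{le:recurrence} gives
$\norm{q\beta(m')}\ll\min(\varepsilon_l,1/n_l)$ for some $1\le q\ll1$, and we
again select a value of $q$ by the pigeonhole principle.
In both cases we obtain \eqref{eq:induction} for $l+1$, with
\begin{align}\label{eq:gain}
  \varepsilon_{l+1}\ll\varepsilon_l,\qquad\text{and}\qquad
  \varepsilon_{l+1}\ll1/n_l\ \text{ if }d_l\ge1.
\end{align}
There are only $t$ steps, so all implied constants stay independent of $N$.

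\subsubsection*{The last scale}
Any two elements $s,s'$ of $\cS_k$ satisfy $d(a_l^{(s)})=d_l=d(a_l^{(s')})$ for
$j\le l<k$.
These indices cover a full period, so $\bfa^{(s)}$ and $\bfa^{(s')}$ have the
same negative part.
It follows that $\cS_k$ consists of a single element $s$.
As the negative part of $\bfa^{(s)}$ is not zero, we have $d_l\ge1$ for some $l$
with $k-T\le l<k$.
Now \eqref{eq:gain} and \eqref{eq:t} give
\begin{align}\label{eq:epsilon}
  \varepsilon_k\ll n_{k-T}^{-1}=n_j^{-2^{t-T}}\le n_j^{-A-1}.
\end{align}

Put $a=a_k^{(s)}$ and $M=N/n_k$, so that $1\le M<n_k$.
For $m<M$ we have $\sigma(F_k^{(s)};m)=\sigma_a(m)$.
Thus, $\norm{q_{k,s}\eta_s\sigma_a(m)}\le\varepsilon_k$ holds for $\gg M$
integers $0\le m<M$, and in particular for at least one.
We claim that
\begin{align}\label{eq:final}
  \norm{q\eta_s}\ll\varepsilon_k\qquad\text{for some integer }1\le q\ll1.
\end{align}
If $a\le-2$ and $M$ exceeds a sufficiently large constant, we restrict $m$ to a
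suitable residue class modulo $2$.
Lemma~\ref{le:recursion}$(ii)$ with $\Psi=1$ then gives a polynomial whose
$d(a)$-th difference is $\pm\gamma(a)q_{k,s}\eta_s$, and \eqref{eq:final}
follows from Lemma~\ref{le:recurrence}.
In all other cases $\sigma_a(m)$ is bounded, and it is non-zero by
Lemma~\ref{le:recursion}$(i)$.
We can then take $q=\abs{q_{k,s}\sigma_a(m)}$.

By \eqref{eq:epsilon} and \eqref{eq:final}, there is a constant $C$ with the
following property for large $N$: every biased $\rho$ satisfies
$\|q\,\eta_j^{(s)}(\rho)\|\le n_j^{-A}$ for some $s\in\cS$ and some
$1\le q\le C$.
Since $A$ does not depend on $C$, Proposition~\ref{pr:lower} applies and bounds
the number of such $\rho$ by $g\kappa L=\delta L/8$.
However, there are at least $\delta L/4$ biased residues.
This contradiction proves Theorem~\ref{th:sums}. \qed

\subsection{\texorpdfstring{The case $n_{k+1}\ge2^{n_k^2}$}{The case of fast growth}}
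\label{sec:fast}

We turn to Theorem~\ref{th:sparse}.
Let $a_k=-2$ for all $k$, let $\xi=\xi(\bfa)$, and fix an integer $c\ne0$.
We have to show that
\begin{align*}
  S_1=\sum_{n<N}\e(cb^n\xi)=o(N).
\end{align*}
We define $k$ by $n_k\le N^2<n_{k+1}$ and put $L=L_k$, $Q=b^L-1$ and
$p=p_{k-1}$.
For large $N$ we have $p\nmid c$.
Lemma~\ref{le:denominator} and the growth of the scale give
\begin{align}\label{eq:Q}
  Q^2R_k\in\Z,\qquad v_p(QR_k)<0,\qquad LQ=n_k^{o(1)}.
\end{align}
At most $N/\sqrt{n_k}$ integers $n<N$ satisfy $(n\bmod n_k)>n_k-\sqrt{n_k}$, and
we discard them.

\subsubsection*{The range $N\le n_k^2$}
We write $n=mn_k+\rho$ with $0\le\rho\le n_k-\sqrt{n_k}$, so that $m<n_k$.
Lemma~\ref{le:local} gives $b^n\xi=b^\rho R_kI(m)+o(1)$, where
\begin{align*}
  I(m)\equiv\sigma_{-2}(m)=(-1)^m\rb{\floor{m/2}+1}\pmod p.
\end{align*}
This is divisible by $p$ only if $(m\bmod2p)\in\{2p-2,2p-1\}$, which concerns at
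most $N/p$ integers $n<N$.

For every other $m$, we use that
\begin{align*}
  cb^{\rho+yL}R_kI(m)\equiv cb^\rho R_kI(m)+y\cdot cb^\rho QR_kI(m)\pmod1.
\end{align*}
By \eqref{eq:Q}, the coefficient of $y$ is not an integer and its denominator
divides $Q$.
So the sum of $\e(cb^\rho R_kI(m))$ over any $LQ$ consecutive values of
$\rho\ge0$ vanishes.
Since $N\ge\sqrt{n_k}$, we obtain
\begin{align*}
  \abs{S_1}\le\frac N{\sqrt{n_k}}+\frac Np+\rb{\frac N{n_k}+1}LQ+o(N)=o(N).
\end{align*}

\subsubsection*{The range $N>n_k^2$}
As $N^2<n_{k+1}$, we have $b^n\xi=b^nR_{k+1}+o(1)$ for $n<N$.
We write $n=\rho+2n_ky$ with $0\le\rho<2n_k$.
Since $(b^{2n_k}-1)^2R_{k+1}$ is an integer,
\begin{align*}
  b^nR_{k+1}\equiv b^\rho R_{k+1}+y\,\eta(\rho)\pmod1,
\end{align*}
where
\begin{align*}
  \eta(\rho)=b^\rho(b^{2n_k}-1)R_{k+1}=b^{\rho+2n_k}R_k\Phi(b^{-n_k}),
  \qquad\Phi(w)=\frac{1-w}{1+w}.
\end{align*}
Here $\Phi$ is a $2$-product with $\sigma(\Phi;m)=(-1)^m$.
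Let $\rho$ be a residue that has not been discarded.
By Lemma~\ref{le:local} and \eqref{eq:Q}, the number $c\eta(\rho)$ lies within
$O(b^{-\sqrt{n_k}})$ of a rational number with negative $p$-adic valuation whose
denominator divides $Q^2$.
Hence, $\norm{c\eta(\rho)}\ge1/(2Q^2)$ for large $N$, and the geometric sum over
$y$ is bounded by $Q^2$.
This gives
\begin{align*}
  \abs{S_1}\le\frac N{\sqrt{n_k}}+2n_kQ^2+o(N)=o(N).
\end{align*}

Thus, $\xi$ is normal in base $b$.
Given $f$, we choose a scale with $n_{k+1}\ge2^{n_k^2}$ that grows so quickly
that $f(N)\ge4^{k+1}$ whenever $k\ge1$ and $N>n_k-4$.
By Lemma~\ref{le:sparse}, the number $\alpha=1/\xi$ then has the required
properties.
This proves Theorem~\ref{th:sparse}. \qed

\section{Auxiliary Results}\label{sec:aux}

In both lemmas below, $P$ is a real polynomial of degree at most $d$, where
$d\ge1$, and $J$ is a set of $Y\ge1$ consecutive integers.

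\subsection{Weyl's inequality}

\begin{lemma}\label{le:weyl}
For every $\delta\in(0,1]$ there is a $C=C(d,\delta)$ such that
\begin{align*}
  \Bigl|\sum_{y\in J}\e(P(y))\Bigr|\ge\delta Y
\end{align*}
implies $\norm{q\Delta^dP}\le CY^{-d}$ for some integer $1\le q\le C$.
\end{lemma}
\begin{proof}
This form of Weyl's inequality is \cite[Lemma 4.4]{GreenTao}.
\end{proof}

\subsection{Polynomials that are often close to an integer}

The following statement is of a well-known type, compare
\cite[Section 4]{GreenTao}.
We include a proof of the version that we use.

\begin{lemma}\label{le:recurrence}
For every $\delta\in(0,1]$ there is a $C=C(d,\delta)$ with the following
property.
Suppose that $Y\ge C$, that $0<\varepsilon\le1/C$, and that
$\norm{P(y)}\le\varepsilon$ for at least $\delta Y$ integers $y\in J$.
Then
\begin{align*}
  \norm{q\Delta^dP}\le C\min(\varepsilon,1/Y)
\end{align*}
for some integer $1\le q\le C$.
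\end{lemma}
\begin{proof}
It suffices to obtain the two bounds separately, possibly with different values
of $q$.

Let $H=\ceil{4/\delta}$.
The Fej\'er kernel $K(x)=\sum_{\abs u<H}(1-\abs u/H)\e(ux)$ is non-negative, and
$K(x)\ge H/2$ for $\norm x\le1/(6H)$.
If $C\ge6H$, we get $\sum_{y\in J}K(P(y))\ge2Y$.
The term $u=0$ contributes $Y$, so there is an integer $1\le u<H$ with
$|\sum_{y\in J}\e(uP(y))|\ge Y/H$.
Lemma~\ref{le:weyl} now gives the bound $C/Y$.

For the other bound, let $H'=\ceil{2(d+1)/\delta}$ and assume that $C\ge H'$.
We split $J$ into at most $2Y/H'$ intervals of length at most $H'$.
One of them contains $d+1$ integers $y_0<\cdots<y_d$ with
$\norm{P(y_i)}\le\varepsilon$.
Lagrange's interpolation formula shows that
\begin{align*}
  \Delta^dP=d!\sum_{i=0}^d\frac{P(y_i)}{\prod_{l\ne i}(y_i-y_l)}.
\end{align*}
We take $q=\prod_{i<l}(y_l-y_i)\le(H')^{d^2}$.
Then $q\Delta^dP$ is a linear combination of the $P(y_i)$ with integer
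coefficients that are bounded in terms of $d$ and $\delta$.
This gives the bound $C\varepsilon$.
\end{proof}

\end{document}
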